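\documentclass[10pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Oi}{\Omega_{int}}
\newcommand{\Oe}{\Omega_{ext}}

\keywords{Schr\"odinger operator, lattice, S-matrix, Dirichlet-to-Neumann map}
\title[S-matrix and D-N map on perturbed lattices]
{The S-matrix and the Dirichlet-to-Neumann map on perturbed lattices: a proof by finite matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip 14pt
\maketitle

\begin{abstract}
Ando, Isozaki and Morioka proved that, on a locally perturbed periodic lattice, the S-matrix at one energy and the Dirichlet-to-Neumann map of a finite part of the graph determine each other. We give a short self-contained proof of this theorem, including their factorization formula, for all their lattices and energies. It rests on the invertibility of one finite matrix of values of the free Green function. Besov spaces, radiation conditions and spectral representations of the perturbed operators are not needed.
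\end{abstract}

\section{Introduction}

\subsection{The continuous model}
For $-\Delta+V$ in ${\bf R}^d$ with $V$ compactly supported, the usual route from scattering data at a fixed energy to the potential has two stages. The scattering amplitude is converted into the Dirichlet-to-Neumann map (D-N map) of a bounded domain, and then an inverse boundary value problem is solved \cite{Na88}, \cite{No88}, \cite{SyUh87}. The conversion depends on two facts: the exterior Dirichlet problem has a unique outgoing solution, and this solution is determined by its far field.

\subsection{The perturbed periodic lattice}
Ando, Isozaki and Morioka \cite[Theorems 4.5, 4.6]{AIM18} carried out the conversion for a large class of periodic graphs in which a finite part has been replaced by another graph with a potential. This is the step which makes their reconstruction methods applicable to scattering data. Their proof builds on the forward theory of \cite{AIM16}. It uses limiting absorption in Besov spaces for the whole graph and for the exterior domain, a radiation condition given by wave front sets, the corresponding uniqueness theorems, a Rellich type theorem, and spectral representations for both operators. The final formula comes from comparing two singularity expansions on the torus.

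The observation behind the present paper is that only finitely many matrix elements of the resolvents enter the statement. Let $D$ be the finite set of vertices of the \emph{unperturbed} lattice which lie on or inside the boundary, and let $G(z)$ be the matrix of the free resolvent on $D$. We show that $G(\lambda\pm i0)$ is invertible. Its inverse solves the exterior problem explicitly. The scattering amplitude is then computed at non-real $z$, where every solution we invert for lies in $\ell^2$, and the passage to real energy is a limit of finite matrices.

\subsection{Main results}
The hypotheses are listed in \S \ref{assumptions}. The boundary is a finite set $\Sigma$, and $S(\lambda)=1-2\pi iA(\lambda)$ is the S-matrix. We reprove the following two results of \cite{AIM18}.

\begin{itemize}
\item Theorem \ref{factorization} is the identity
$$
A_{ext}(\lambda)-A(\lambda)=I^{+}(B^{+})^{-1}(I^{-})^{\ast}.
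$$
Here $A_{ext}(\lambda)$ and the injective maps $I^{\pm}$ are defined by the exterior problem, and $B^+$ is a matrix on $\Sigma$ containing the interior D-N map $\Lambda_{int}(\lambda)$.

\item Theorem \ref{equivalence} shows, by explicit formulas, that $S(\lambda)$ and $\Lambda_{int}(\lambda)$ determine each other.
\end{itemize}

No result of \cite{AIM16} or \cite{AIM18} is used in the proofs. Besides linear algebra and the spectral theorem, we need only the coarea formula, the Plemelj formula, and the implicit function and identity theorems for holomorphic functions. The reconstruction procedures of \cite[\S\S 6, 7]{AIM18} are not discussed.

\subsection{Plan of the paper}
The setting is fixed in \S 2. In \S 3 we invert the Green matrix and define the D-N maps. The two theorems are proved in \S 4.

\subsection{Related works}
The equivalence was first proved for the square lattice by Isozaki and Morioka \cite{IsMo2}. The later versions known to us, for weighted and metric graphs \cite{AIKM}, \cite{BEILL}, follow the scheme of \cite{AIM18}. Behrndt, Malamud and Neidhardt \cite{BMN} express scattering matrices through Weyl functions, at almost every energy, in an abstract framework. For a finite graph with leads, see \cite{Smi}.

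Several ingredients of our proof have earlier sources. Eliminating the interior by a Schur complement is Feshbach's method \cite{Fe}. Finite Green matrices are used by Bellissard and Schulz-Baldes \cite{BeSB} for scattering by finite range perturbations, and in the boundary algebraic equations of \cite{KaPe}, \cite{MaRo}. Imposing conditions inside an obstacle in order to remove spurious frequencies is an idea from acoustics \cite{Sch}. Lemma \ref{division} is the algebraic core of the discrete Rellich theorem. Its proof by continuation along the complex Fermi surface is due to Shaban and Vainberg \cite{ShVa}; see also \cite{AIM16}, \cite{IsMo1}, \cite{KuVa}. We give it in full, with a one-variable argument in place of the Nullstellensatz. Our contribution is to show that this lemma and the Green matrix on $D$ suffice for the whole theorem.

\subsection{Basic notation}
We put ${\bf T}^d={\bf R}^d/(2\pi{\bf Z})^d$ and ${\bf T}^d_{\bf C}={\bf C}^d/(2\pi{\bf Z})^d$. Inner products are linear in the first argument. The characteristic function of a set $X$ is $\chi_X$. Functions on a set of vertices are extended by zero when necessary. We omit the hats which \cite{AIM18} puts on lattice objects, and usually the dependence on the fixed energy $\lambda$.

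\section{Graphs and Hamiltonians}

\subsection{The periodic graph}
All graphs are simple and locally finite. The Laplacian of a graph $\Gamma$ is
$$
(\Delta_\Gamma u)(a)=\frac1{\deg(a)}\sum_{b\sim a}u(b).
$$
It acts on arbitrary functions, and is bounded and self-adjoint for the inner product $(u,v)=\sum_a u(a)\overline{v(a)}\deg(a)$.

Let $\Gamma_0$ be a ${\bf Z}^d$-periodic graph, $d\ge2$, with vertex set $\mathcal V_0=\{1,\dots,s\}\times{\bf Z}^d$ and degree function $\deg_0$. Put $H_0=-\Delta_{\Gamma_0}$ and $R_0(z)=(H_0-z)^{-1}$. The unitary map $\mathcal U:\ell^2(\mathcal V_0)\to L^2({\bf T}^d)^s$,
$$
(\mathcal Uq)_j(x)=(2\pi)^{-d/2}\sqrt{\deg_0(j)}\sum_{n\in{\bf Z}^d}q(j,n)e^{in\cdot x},
$$
turns $H_0$ into multiplication by a Hermitian matrix $H_0(x)$ of trigonometric polynomials, with eigenvalues $\lambda_1(x)\le\dots\le\lambda_s(x)$. It maps the space $\ell_c$ of finitely supported functions onto the vectors of trigonometric polynomials.

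Fix $\lambda\in\sigma(H_0)$, and let $p(x)=\det(H_0(x)-\lambda)$. The zero set of $p$ in ${\bf T}^d$ is $M=\bigcup_jM_j$, where $M_j=\{x\,;\,\lambda_j(x)=\lambda\}$. Its zero set in ${\bf T}^d_{\bf C}$ is divided into $M^{\bf C}_{reg}$, where $\nabla p\ne0$, and $M^{\bf C}_{sng}$, where $\nabla p=0$.

\subsection{Assumptions}\label{assumptions}
At the energy $\lambda$ we require:

\medskip\noindent
{\bf (A-1)} {\it $M^{\bf C}_{sng}$ is discrete, and every connected component of $M^{\bf C}_{reg}$ meets ${\bf T}^d$.}

\smallskip\noindent
{\bf (A-2)} {\it The sets $M_j$ are pairwise disjoint.}

\smallskip\noindent
{\bf (A-3)} {\it $\nabla p\neq0$ on $M$.}

\medskip
Under the assumptions of \cite{AIM18}, these hold for every $\lambda\in\sigma(H_0)$ outside the exceptional set $\mathcal T_0\cup\mathcal T_1$ of that paper. Its assumption (A-4) will not be needed.

The perturbed graph $\Gamma$ has vertex set $\mathcal V$ and degree function $\deg$. Its Hamiltonian is $H=-\Delta_\Gamma+V$, and $R(z)=(H-z)^{-1}$. We spell out the conditions of \cite{AIM18} in the form in which they are used there.

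\medskip\noindent
{\bf (B-1)} {\it $\mathcal V$ is a disjoint union $\Oi\cup\Sigma\cup\Oe$ with $\Oi\cup\Sigma$ finite. No edge joins $\Oi$ to $\Oe$, and each vertex of $\Sigma$ has neighbors in both. We write $\mathcal V_{ext}=\Sigma\cup\Oe$.}

\smallskip\noindent
{\bf (B-2)} (Unique continuation.) {\it A finitely supported function on $\mathcal V_{ext}$ which satisfies $(-\Delta_\Gamma-\lambda)u=0$ in $\Oe$ vanishes on $\mathcal V_{ext}$.}

\smallskip\noindent
{\bf (B-3)} {\it $\mathcal V_{ext}$ is identified with a subset of $\mathcal V_0$ having finite complement. The two graphs have the same edges within $\mathcal V_{ext}$, and each vertex of $\Oe$ has the same neighbors in both.}

\smallskip\noindent
{\bf (B-4)} {\it $V$ is bounded and self-adjoint, and $Vu=0$ on $\mathcal V_{ext}$ for all $u$.}

\medskip
By (B-4), $V$ acts only in $\ell^2(\Oi)$. Let $H_{int}$ be the compression of $H$ to $\ell^2(\Oi)$. So that the interior D-N map is defined, we assume throughout that $\lambda\notin\sigma(H_{int})$.

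\subsection{S-matrix}
By (A-2), the eigenvalue $\lambda_j(x)$ is simple near $M_j$. Hence it is smooth there, and so is its eigenprojection $\Pi_j(x)$. On $M_j$ we have $\nabla p=\nabla\lambda_j\prod_{k\ne j}(\lambda_k-\lambda)$, so $\nabla\lambda_j\ne0$ by (A-3). Let ${\bf h}_\lambda$ be the Hilbert space of functions $\phi$ on $M$ with $\phi(x)\in\ker(H_0(x)-\lambda)$ and
$$
\|\phi\|^2=\sum_j\int_{M_j}|\phi(x)|^2\frac{dM_j}{|\nabla\lambda_j(x)|}<\infty .
$$
Define $F:\ell_c\to{\bf h}_\lambda$ by $Fq=\Pi_j\,\mathcal Uq$ on $M_j$. For $\phi\in{\bf h}_\lambda$, let $F^\ast\phi$ be the function on $\mathcal V_0$ such that $(F^\ast\phi,q)=(\phi,Fq)$ for all $q\in\ell_c$. Then
\begin{equation}\label{Fkills}
F(H_0-\lambda)=0\ \text{ on }\ell_c,\qquad (H_0-\lambda)F^\ast=0 .
\end{equation}

Let $P$ denote restriction to $\Oe$, followed by extension by zero to either graph, and put $K=HP-PH_0$. As in \cite[\S 2.8]{AIM18}, the scattering amplitude and the S-matrix are
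\begin{equation}\label{defA}
A(\lambda)\phi=F\lim_{z\to\lambda+i0}(H_0-z)PR(z)KF^\ast\phi,\qquad S(\lambda)=1-2\pi iA(\lambda).
\end{equation}
Here and below, $z\to\lambda\pm i0$ means $z=\lambda\pm i\epsilon$ with $\epsilon\downarrow0$, and limits of functions are pointwise. By (B-3), $K$ has only finitely many non-zero matrix elements, and $(H_0-z)PR(z)=P-K^\ast R(z)$. So the functions under the limit in \eqref{defA} are supported in a fixed finite set. The existence of the limit will be part of Theorem \ref{factorization}.

\section{Exterior problem}

\subsection{The free resolvent}

\begin{lemma}\label{plemelj}
For $q\in\ell_c$, the limits $R_0^\pm q=\lim_{z\to\lambda\pm i0}R_0(z)q$ exist, and
$$
(H_0-\lambda)R_0^\pm q=q,\qquad {\rm Im}\,(R_0^\pm q,q)=\pm\pi\|Fq\|^2 .
$$
\end{lemma}

Proof. We have $(R_0(z)q,q)=\int(t-z)^{-1}d\mu(t)$, where $\mu$ is the spectral measure of $q$. Each $\lambda_j$ is a submersion near the compact set $M_j$. By the coarea formula, $\mu$ therefore has near $\lambda$ the smooth density
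$$
\rho(t)=\sum_j\int_{\{\lambda_j=t\}}|\Pi_j\,\mathcal Uq|^2\frac{dS}{|\nabla\lambda_j|},\qquad \rho(\lambda)=\|Fq\|^2 ,
$$
where $dS$ is the surface measure. By the Plemelj formula, $(R_0(z)q,q)$ has limits with imaginary parts $\pm\pi\rho(\lambda)$. Polarization gives the convergence of every matrix element. The equation $(H_0-z)R_0(z)q=q$ passes to the limit, since it involves finitely many values at each vertex. \qed

\begin{lemma}\label{division}
If $q\in\ell_c$ and $Fq=0$, then $R_0^\pm q\in\ell_c$.
\end{lemma}

Proof. Let $g$ be a component of ${\rm adj}(H_0(x)-\lambda)\,\mathcal Uq(x)$, where ${\rm adj}$ is the adjugate matrix. We claim that $h=g/p$ is a trigonometric polynomial.

On $M_j$ the adjugate is a scalar multiple of $\Pi_j$, so $g=0$ on $M$. Near a point of $M$, after renumbering the variables, the complex zero set of $p$ is a graph $\zeta_1=\varphi(\zeta')$. The function $\varphi$ is holomorphic, and is real for real $\zeta'$ because $p$ is real on ${\bf T}^d$. Thus $g(\varphi(\zeta'),\zeta')$ vanishes for real $\zeta'$, and hence identically. By (A-1) and the identity theorem, $g=0$ on all of $M^{\bf C}_{reg}$. Since $p$ is a local coordinate at the points of $M^{\bf C}_{reg}$, the quotient $h$ is holomorphic outside the countable set $M^{\bf C}_{sng}$.

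In the variables $\eta_k=e^{i\zeta_k}$, both $g$ and $p$ are Laurent polynomials, say with all exponents in $[-m,m]$. Fix a polydisc $U\subset({\bf C}\setminus\{0\})^d$ on which $p\neq0$, and an index $k$. As $d\ge2$, for a dense set of $\eta\in U$ the line through $\eta$ parallel to the $k$-th axis misses $M^{\bf C}_{sng}$. On such a line $h$ is a rational function of $\eta_k$. Its only possible poles are $0$ and $\infty$, and their orders are at most $2m$. By continuity,
$$
\partial_{\eta_k}^{\,4m+1}\big((\eta_1\cdots\eta_d)^{2m}h\big)=0\quad\text{in }U .
$$
This holds for every $k$, so $h$ agrees with a Laurent polynomial in $U$, and therefore everywhere. The claim follows.

Hence $\mathcal Uu=p^{-1}{\rm adj}(H_0(x)-\lambda)\,\mathcal Uq$ defines $u\in\ell_c$ with $(H_0-\lambda)u=q$. By Lemma \ref{plemelj}, $R_0(z)q=u+(z-\lambda)R_0(z)u\to u$. \qed

\subsection{The Green matrix}
Let $D=\mathcal V_0\setminus\Oe$, a finite set containing $\Sigma$. We give $\ell^2(D)$ the weight $\deg_0$, and $\ell^2(\Sigma)$ the weight $\deg$. Let $\iota:\ell^2(\Sigma)\to\ell^2(D)$ be the extension by zero. Its adjoint is
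$$
\iota^\ast q=\frac{\deg_0}{\deg}\,q\Big|_\Sigma ,
$$
and we use this notation for any function $q$ on $\mathcal V_0$. Define matrices on $\ell^2(D)$ by
$$
G(z)q=\chi_DR_0(z)q,\qquad G^\pm q=\chi_DR_0^\pm q .
$$
Then $G(z)\to G^\pm$ as $z\to\lambda\pm i0$, and $(G^-)^\ast=G^+$.

\begin{lemma}\label{green}
$G^\pm$ is invertible, and $F(G^\pm)^{-1}\iota:\ell^2(\Sigma)\to{\bf h}_\lambda$ is injective.
\end{lemma}

Proof. For $q\in\ell^2(D)$, the function $R_0^\pm q$ solves the homogeneous equation in $\Oe$. Lemma \ref{division} and (B-2) therefore give
\begin{equation}\label{rellich}
Fq=0\ \Longrightarrow\ R_0^\pm q=0\ \text{ on }\mathcal V_{ext}.
\end{equation}
If $G^\pm q=0$, then $Fq=0$ by Lemma \ref{plemelj}. So $R_0^\pm q$ vanishes on $D\cup\mathcal V_{ext}=\mathcal V_0$, and $q=(H_0-\lambda)R_0^\pm q=0$. Next, if $q=(G^\pm)^{-1}\iota f$ and $Fq=0$, then $f=(R_0^\pm q)|_\Sigma=0$ by \eqref{rellich}. \qed

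\medskip
From now on $z=\lambda\pm i\epsilon$, with $\epsilon>0$ so small that $G(z)$ is invertible. Then
\begin{equation}\label{source}
y\in\ell^2(\mathcal V_0),\ \ (H_0-z)y=0\text{ in }\Oe\quad\Longrightarrow\quad (H_0-z)y=G(z)^{-1}\chi_Dy .
\end{equation}
Indeed, $q=(H_0-z)y$ is supported in $D$ and $y=R_0(z)q$, so $\chi_Dy=G(z)q$.

In particular, the exterior Dirichlet problem
$$
(H_0-z)y=0\ \text{ in }\Oe,\qquad y=f\ \text{ on }\Sigma,
$$
has exactly one $\ell^2$ solution. Extended by zero to $D\setminus\Sigma$, it is $R_0(z)G(z)^{-1}\iota f$. Its limits
\begin{equation}\label{uext}
u^\pm_{ext}=R_0^\pm(G^\pm)^{-1}\iota f
\end{equation}
are the outgoing and incoming solutions. They are the same limits by which these solutions are constructed in \cite[Lemma 3.4]{AIM18}.

\begin{remark}
It matters that we use all of $D$. Suppose that $r\neq0$ is supported in $D\setminus\Sigma$ and satisfies $(H_0-\lambda)r=0$ there. Then $q=(H_0-\lambda)r$ is supported on $\Sigma$, and $R_0^\pm q=r$ vanishes on $\Sigma$. So the Green matrix on $\Sigma$ alone is singular at the Dirichlet eigenvalues of the unperturbed interior. Lemma \ref{green} has no such exceptions.
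\end{remark}

\subsection{Exterior and interior D-N maps}
For $a\in\Sigma$, let $d_{int}(a)$ and $d_{ext}(a)$ be the numbers of its neighbors in $\Oi$ and in $\Oe$. Let $\mathcal M_{int}$ and $\mathcal M_{ext}$ be the multiplications by the positive functions $d_{int}/\deg$ and $d_{ext}/\deg$ on $\Sigma$. For $z\notin\sigma(H_{int})$, which includes $z=\lambda$, let $u_{int}$ solve $(H-z)u_{int}=0$ in $\Oi$ with $u_{int}=f$ on $\Sigma$. The D-N maps are
$$
(\Lambda_{int}(z)f)(a)=\frac{-1}{d_{int}(a)}\sum_{\substack{b\sim a\\ b\in\Oi}}u_{int}(b),\qquad
(\Lambda^\pm_{ext}f)(a)=\frac{1}{d_{ext}(a)}\sum_{\substack{b\sim a\\ b\in\Oe}}u^\pm_{ext}(b).
$$
If $C:\ell^2(\Sigma)\to\ell^2(\Oi)$ is the corresponding block of $H$, then $u_{int}=-(H_{int}-z)^{-1}Cf$ in $\Oi$, and $\mathcal M_{int}\Lambda_{int}(z)=-C^\ast(H_{int}-z)^{-1}C$. Hence the matrix
$$
W(z)=\mathcal M_{int}\Lambda_{int}(z)+z\Big(\frac{\deg_0}{\deg}-1\Big)
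$$
on $\ell^2(\Sigma)$ is continuous at $z=\lambda$, and $W(\lambda)$ is self-adjoint. It accounts for the whole perturbation, in the following sense.

\begin{lemma}\label{glue}
Let $z\notin\sigma(H_{int})$, and let $u$ be any function on $\mathcal V$ with $(H-z)u=0$ in $\Oi$. Put $f=u|_\Sigma$, and define $v=Pu+\iota f$ on $\mathcal V_0$. Then
$$
(H-z)u=\begin{cases}(H_0-z)v&\text{in }\Oe,\\ \iota^\ast(H_0-z)v+W(z)f&\text{on }\Sigma.\end{cases}
$$
\end{lemma}

Proof. The first line is (B-3). For $a\in\Sigma$, the neighbors in $\mathcal V_{ext}$ contribute equally to $\deg(a)(Hu)(a)$ and to $\deg_0(a)(H_0v)(a)$. The other neighbors contribute $d_{int}(a)(\Lambda_{int}(z)f)(a)$ to the former and nothing to the latter. Subtract the terms with $z$ and divide by $\deg(a)$. \qed

\section{Scattering amplitude and D-N maps}

\subsection{The operators $B^\pm$ and $I^\pm$}
Following \cite[\S\S 3.2, 4.1, 4.2]{AIM18}, we put
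\begin{gather}
B^\pm=\mathcal M_{int}\Lambda_{int}(\lambda)-\mathcal M_{ext}\Lambda^\pm_{ext}-S_\Sigma-\lambda,\label{defB}\\
I^\pm f=F(H_0-\lambda)Pu^\pm_{ext},\qquad A_{ext}(\lambda)\phi=I^+\big((F^\ast\phi)|_\Sigma\big),\label{defI}
\end{gather}
where $S_\Sigma f=(\Delta_\Gamma f)|_\Sigma$. Thus $B^\pm f$ is the restriction to $\Sigma$ of $(H-\lambda)u^\pm$, where $u^\pm$ is $u_{int}$ in $\Oi$ and $u^\pm_{ext}$ on $\mathcal V_{ext}$. Since $(H-\lambda)u^\pm$ vanishes off $\Sigma$, one may also write $I^\pm$ as $F(H_0-\lambda)PR(\lambda\pm i0)B^\pm$; both forms appear in \cite[\S 4.1]{AIM18}. We use only \eqref{defI}.

\begin{lemma}\label{BI}
We have
\begin{equation}\label{BIformula}
I^\pm=F(G^\pm)^{-1}\iota,\qquad B^\pm=\iota^\ast(G^\pm)^{-1}\iota+W(\lambda).
\end{equation}
The map $I^\pm$ is injective and the matrix $B^\pm$ is invertible.
\end{lemma}

Proof. Let $q=(G^\pm)^{-1}\iota f$, so that $(H_0-\lambda)u^\pm_{ext}=q$ by \eqref{uext}. The first formula follows from $Pu^\pm_{ext}=u^\pm_{ext}-\iota f$ and \eqref{Fkills}. The second is Lemma \ref{glue} for $u=u^\pm$ and $z=\lambda$. By Lemma \ref{green}, $I^\pm$ is injective. Since $W(\lambda)$ is self-adjoint, Lemma \ref{plemelj} gives
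$$
{\rm Im}\,(B^\pm f,f)={\rm Im}\,(q,G^\pm q)=\mp\pi\|I^\pm f\|^2 .
$$
So $B^\pm f=0$ implies $f=0$. \qed

\subsection{Factorization of the scattering amplitude}

\begin{theorem}\label{factorization}
Under the assumptions of \S \ref{assumptions}, the limit in \eqref{defA} exists, and
\begin{equation}\label{main}
A_{ext}(\lambda)-A(\lambda)=I^+(B^+)^{-1}(I^-)^\ast .
\end{equation}
\end{theorem}

Proof. For $\phi\in{\bf h}_\lambda$ and $z=\lambda+i\epsilon$, put
$$
\psi=F^\ast\phi,\qquad w=R(z)K\psi\in\ell^2(\mathcal V),\qquad u=P\psi-w .
$$
We have to compute the limit of $(H_0-z)Pw$. From $K=(H-z)P-P(H_0-z)$ and \eqref{Fkills},
$$
(H-z)u=(\lambda-z)P\psi .
$$
The right-hand side vanishes on $\Oi\cup\Sigma$, so Lemma \ref{glue} applies. With $f$ and $v$ as in that lemma, let
\begin{equation}\label{defy}
y=\psi-v=Pw+\chi_D\psi-\iota f\in\ell^2(\mathcal V_0).
\end{equation}
In $\Oe$ we have $(H_0-z)v=(\lambda-z)\psi=(H_0-z)\psi$. Hence \eqref{source} gives
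\begin{equation}\label{Hy}
(H_0-z)y=G(z)^{-1}(\chi_D\psi-\iota f).
\end{equation}
On $\Sigma$, Lemma \ref{glue} reads $\iota^\ast(H_0-z)(\psi-y)+W(z)f=0$. By \eqref{Hy}, this is
$$
\big(\iota^\ast G(z)^{-1}\iota+W(z)\big)f=\iota^\ast G(z)^{-1}\chi_D\psi+(z-\lambda)\iota^\ast\psi .
$$
Let $\epsilon\downarrow0$. By \eqref{BIformula}, the matrix on the left tends to the invertible matrix $B^+$. The right-hand side tends to $\iota^\ast(G^+)^{-1}\chi_DF^\ast\phi=(I^-)^\ast\phi$, because $(G^-)^\ast=G^+$. Therefore
$$
f\to f_0=(B^+)^{-1}(I^-)^\ast\phi .
$$
By \eqref{defy} and \eqref{Hy},
$$
(H_0-z)Pw=\big(G(z)^{-1}-(H_0-z)\big)(\chi_D\psi-\iota f).
$$
So the limit in \eqref{defA} exists, and \eqref{Fkills} yields
$$
A(\lambda)\phi=F(G^+)^{-1}(\chi_D\psi-\iota f_0).
$$
Finally, write $\chi_D\psi=\iota(\psi|_\Sigma)+r$ with $r$ supported in $D\setminus\Sigma$. This set has no neighbors in $\Oe$, so $G(z)^{-1}r=(H_0-z)r$ by \eqref{source}. In the limit, $F(G^+)^{-1}r=0$ by \eqref{Fkills}. Thus $A(\lambda)\phi=I^+(\psi|_\Sigma)-I^+f_0$, which is \eqref{main}. \qed

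\subsection{S-matrix and interior D-N map}
As in \cite{AIM18}, the lattice $\Gamma_0$, the sets $\Sigma$ and $\Oe$, and the degrees of the vertices of $\Sigma$ are regarded as known. These data determine $\mathcal M_{int}$, $\mathcal M_{ext}$ and $S_\Sigma$. By \eqref{uext} and \eqref{defI}, they also determine $\Lambda^\pm_{ext}$, $I^\pm$ and $A_{ext}(\lambda)$. Since $I^\pm$ is injective on a finite-dimensional space, it has the left inverse
$$
L^\pm=\big((I^\pm)^\ast I^\pm\big)^{-1}(I^\pm)^\ast .
$$

\begin{theorem}\label{equivalence}
Under the assumptions of \S \ref{assumptions}, $S(\lambda)$ and $\Lambda_{int}(\lambda)$ determine each other. The S-matrix is obtained from the D-N map by \eqref{defB} and \eqref{main}. Conversely,
\begin{gather*}
(B^+)^{-1}=L^+\big(A_{ext}(\lambda)-A(\lambda)\big)(L^-)^\ast,\\
\Lambda_{int}(\lambda)=\mathcal M_{int}^{-1}\big(B^++\mathcal M_{ext}\Lambda^+_{ext}+S_\Sigma+\lambda\big).
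\end{gather*}
\end{theorem}

Proof. Multiplying \eqref{main} by $L^+$ on the left and by $(L^-)^\ast$ on the right gives the first formula. The second is \eqref{defB} solved for $\Lambda_{int}(\lambda)$. \qed

\end{document}
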